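\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\p}{\partial}
\newcommand{\lm}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\DF}{\Delta\mathcal{F}}
\newcommand{\tX}{\tilde X}
\newcommand{\ty}{\tilde y}
\newcommand{\tz}{\tilde\zeta}
\newcommand{\tphi}{\tilde\phi}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A local form of the loop equation]{A Local Form of the Loop Equation of a Generalized Frobenius Manifold and Its Solution}
\author{Claude}
\date{Autonomous unpublished manuscript}
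\keywords{Generalized Frobenius manifold, Loop equation, Vanishing period, Free energy}

\begin{abstract}
We give a short proof of the theorem of Liu, Qu, Wang and Zhang that the loop equation of a semisimple generalized Frobenius manifold has a solution, unique up to constants, whose genus $g$ part depends on the jets of order at most $3g-2$. Near each of its poles, the linear part of the equation factors into a function and a single vector field. The theorem and the genus one formula follow from this factorization and the Gauss--Manin system.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Frobenius manifold determines an integrable hierarchy of hydrodynamic type, its Principal Hierarchy \cite{Du1}. In the semisimple case Dubrovin and Zhang \cite{DZ} deformed this hierarchy by asking that its Virasoro symmetries act linearly on the tau function. This requirement is expressed by the loop equation, an overdetermined system for the free energies $\cF_1,\cF_2,\dots$, which are functions on the jet space of the manifold.

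Liu, Qu and Zhang \cite{GFM} derived the corresponding equation for generalized Frobenius manifolds, whose unit vector field is not flat. Liu, Qu, Wang and Zhang then proved that in the semisimple case it has a solution, unique up to constants \cite[Theorems 3.9 and 3.15]{LQWZ}. Their argument adapts the one in the 2005 version of \cite{DZ}. It is the only proof known to us, and later work such as \cite{Leg} quotes it. They find the leading poles of the equation by a combinatorial identity, and verify the genus one formula by a calculation with rotation coefficients. The compatibility of the higher equations comes from the Virasoro symmetries of the tau cover of the Principal Hierarchy, through three commutator lemmas.

Here we obtain all of these facts from one identity. Let $p$ be the period that vanishes when the spectral parameter $\lm$ equals the canonical coordinate $u_i$, and let $X$ be the flow $v_t=\p_x\nabla p$. The operator $\p_x$ can be inverted on series in half-integer powers of $u_i-\lm$, so $y=-\p_x^{-1}\p_\lm p$ is a series of \emph{local} functions on the jet space. By the Leibniz rule, the linear part of the loop equation has the same pole at $\lm=u_i$ as $-yX$. The equation therefore says that
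\[
\Bigl(yX+\frac{\ve^2}{2}X^2+T\Bigr)\exp\sum_{g\ge1}\ve^{2g-2}\cF_g
\]
has no pole there, where $T$ is an explicit rational function of $\lm$. The leading poles and $\cF_1$ can be read off in a few lines, and compatibility reduces to computing the derivative of $y$ along $X$. The tau cover is not needed. Facts about the hierarchy enter only once, to identify the constant of integration in the definition of $T$. We use no result proved in \cite{LQWZ} and no existence theorem for flat unity, not even in dimension one.

Several ideas are borrowed. Solving by descending order of poles, and deducing closedness from commutation relations, is the strategy of \cite{DZ,LQWZ}. It also underlies the theory of quantum Airy structures \cite{KS,ABCO}. The operator above is the stress tensor of a twisted free boson. Such operators, built from vanishing periods, act on a Fock space in the work of Bakalov and Milanov \cite{BM} and Milanov \cite{Mi1}; see also \cite{DOSS}. In \cite{Mi1} their regularity on the ancestor potential is deduced from Givental's formula and the Virasoro constraints for a point. The kernel in Lemma \ref{lem:kernel} is a primitive of the phase form of that theory, cf.\ \cite{BM,Mi2}. Our contribution is to realize this boson directly on the jet space, through the series $y$, and to identify its stress tensor with the loop equation.

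Sect.\,2 collects the facts about periods that we need and states the loop equation. Sect.\,3 derives the local form and solves it; the results are Theorems \ref{thm:unique}, \ref{thm:genus1} and \ref{thm:exist}. Sect.\,4 contains closing remarks.

\section{Semisimple generalized Frobenius manifolds}

Let $M$ be an $n$-dimensional generalized Frobenius manifold \cite{GFM}. Thus $M$ satisfies Dubrovin's axioms, except that the unity $e$ need not be flat. We write $\pair{\ }{\ }$ for the flat metric, $\nabla$ for its connection and its gradient, $v^1,\dots,v^n$ for flat coordinates, $E$ for the Euler field and $d$ for the charge. Repeated Greek indices are summed. The operator $\mu=\frac{2-d}2-\nabla E$ is skew-symmetric, and the operator $\cU$ of multiplication by $E$ satisfies
\begin{equation}\label{dU}
\pair{b}{(\nabla_a\cU)c}=\pair{(\mu+\tfrac12)b}{a\cdot c}+\pair{a\cdot b}{(\mu+\tfrac12)c}.
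\end{equation}
The standard facts recalled in this section can be found in \cite{Du1,Du2,GFM}.

\subsection{The canonical coordinates}
We assume that $M$ is semisimple, and replace it by a small neighborhood of a generic point. There the structure is analytic, and we use holomorphic functions. The eigenvalues $u_1,\dots,u_n$ of $\cU$ are distinct and form a coordinate system. With $\p_i=\p/\p u_i$ we have
\[
\p_i\cdot\p_j=\delta_{ij}\p_i,\quad e=\sum_i\p_i,\quad E=\sum_iu_i\p_i,\quad \pair{\p_i}{\p_j}=\delta_{ij}h_i,\quad \p_jh_i=\p_ih_j .
\]
The last relation holds because $e$ is a gradient. Let $V$ be the skew-symmetric matrix of $\mu$ in the orthonormal frame $f_i=\p_i/\sqrt{h_i}$. The isomonodromic tau function $\tau_I$ is defined by
\[
\p_i\log\tau_I=\frac12\sum_{j\ne i}\frac{V_{ij}^2}{u_i-u_j}.
\]

\subsection{The periods}
A prime denotes the derivative in the spectral parameter. A period is a function of $(v,\lm)$ whose gradient $\xi$ solves the Gauss--Manin system
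\begin{equation}\label{GM}
\nabla_a\xi=-a\cdot\xi',\qquad (\cU-\lm)\xi'=(\mu+\tfrac12)\xi .
\end{equation}
This system is compatible, and each of its solutions is a gradient. For a basis of periods $p_\al$ with gradients $\xi_\al$, the matrix $\pair{\xi_\al}{(\cU-\lm)\xi_\beta}$ is constant. Its inverse is the Gram matrix $(G^{\al\beta})$, so that
\begin{equation}\label{Gram}
G^{\al\beta}\xi_\al\otimes\xi_\beta=\sum_j\frac{f_j\otimes f_j}{u_j-\lm}.
\end{equation}
The following local description is classical, cf.\ \cite{Du2}.

\begin{lem}\label{lem:period}
Fix $i$ and put $\zeta=\sqrt{u_i-\lm}$. Near $\lm=u_i$ there is a basis of periods $p,p_2,\dots,p_n$ with $G^{1\beta}=\delta^{1\beta}$, such that $p_2,\dots,p_n$ are holomorphic in $(v,\lm)$, while $p$ is odd in $\zeta$ and
\begin{equation}\label{pphi}
p=2\sqrt{h_i}\,\zeta+O(\zeta^3),\qquad \phi:=\nabla p=f_i\,\zeta^{-1}+O(\zeta).
\end{equation}
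\end{lem}

\begin{proof}
The system \eqref{GM} has a logarithmic pole along $\lm=u_i$ with residue $\xi\mapsto-\p_i\cdot(\mu+\frac12)\xi$. This map has image $\mathbb Cf_i$, and its eigenvalues are $-\frac12,0,\dots,0$ because $V_{ii}=0$. There is no resonance. Hence there are $n-1$ independent holomorphic solutions and an odd solution $\phi=cf_i\zeta^{-1}+O(\zeta)$ with $c\neq0$.

The constant pairing of $\phi$ with a holomorphic solution is odd in $\zeta$, so it vanishes. The pairing of $\phi$ with itself is $c^2$, so $c$ is constant and we take $c=1$. Finally, use $\zeta$ as a coordinate in place of $u_i$ at fixed $\lm$. The closed form $\pair{\phi}{\mathrm dv}$ is then holomorphic and odd, and equals $2\sqrt{h_i}\,\mathrm d\zeta$ at $\zeta=0$. We take for $p$ its odd primitive.
\end{proof}

\subsection{The loop equation}
Let $v^{\gamma,s}=\p_x^sv^\gamma$ and $u_j^{(s)}=\p_x^su_j$ be the jet variables. We work where all $u_{j,x}\ne0$, and each function on the jet space depends on finitely many variables. The operator $\p_x$ acts on vector fields through their flat components. The loop equation \cite[Theorem 10.5]{GFM} for a series $\DF=\sum_{k\ge1}\ve^{k-2}\cF^{[k]}$ of such functions is the following identity in $\lm$:
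\begin{align}
\sum_{s\ge0}K^{\gamma,s}\frac{\p\DF}{\p v^{\gamma,s}}
={}&\frac{\ve^2}2G^{\al\beta}\sum_{k,l\ge0}
\Bigl(\frac{\p^2\DF}{\p v^{\gamma,k}\p v^{\sigma,l}}+\frac{\p\DF}{\p v^{\gamma,k}}\frac{\p\DF}{\p v^{\sigma,l}}\Bigr)
(\p_x^{k+1}\xi_\al^\gamma)(\p_x^{l+1}\xi_\beta^\sigma)\notag\\
&+\frac{\ve^2}2G^{\al\beta}\sum_{k\ge0}\frac{\p\DF}{\p v^{\gamma,k}}\,\p_x^{k+1}(\xi_\al'\cdot\xi_\beta'\cdot v_x)^\gamma+T.\label{loop}
\end{align}
Here $K^{\gamma,s}$ are the flat components of
\begin{equation}\label{K}
K^s=(s+1)\,\p_x^s\frac1{E-\lm e}+\sum_{k=1}^sk\binom{s+1}{k+1}(\p_x^{s-k}\xi_\al)\,G^{\al\beta}\,\p_x^kp_\beta',
\end{equation}
and
\[
T=\frac12G^{\al\beta}p_\al'*p_\beta'-\frac1{4\lm^2}\operatorname{tr}\Bigl(\frac14-\mu^2\Bigr).
\]

About the star product $*$ we need the following facts from \cite{GFM}, which are recalled in \cite[Sects.\,3.1 and 3.3]{LQWZ}. First,
\begin{equation}\label{gradT}
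\nabla T=\tfrac12G^{\al\beta}\,\xi_\al'\cdot\xi_\beta'.
\end{equation}
Second, the constant of integration is fixed by the expansion
\[
T=-\sum_{m\ge-1}\frac{T_m}{\lm^{m+2}},\qquad T_m=(L_m\exp q)\big|_{t=0},\qquad q=\frac12\sum_{I,J}\Omega_{I,J}(v)\,t^It^J .
\]
The $\Omega_{I,J}$ are the two-point functions. The Virasoro operators $L_m$ are differential operators in the times $t^I$ with $[L_m,L_{-1}]=(m+1)L_{m-1}$, and the coefficients of $L_{-1}$ vanish at $t=0$. The two-point functions obey the string equation $\p_e\exp q=L_{-1}\exp q$, which is the lowest Virasoro symmetry differentiated twice in the times. These facts give the explicit form of $T$, which is also recorded in \cite{LQWZ}.

\begin{lem}\label{lem:T}
We have
\begin{equation}\label{T}
T=\sum_j\Bigl(-\frac1{16(u_j-\lm)^2}+\frac{\p_j\log\tau_I}{u_j-\lm}\Bigr).
\end{equation}
\end{lem}

\begin{proof}
Since $\p_eT_m=([L_m,L_{-1}]\exp q)|_{t=0}=(m+1)T_{m-1}$, we have $T'=-\p_eT$. By \eqref{gradT}, \eqref{GM} and \eqref{Gram},
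\[
T'=-\frac12\sum_jG^{\al\beta}\pair{\xi'_\al}{f_j}\pair{\xi'_\beta}{f_j}
=-\sum_j\frac1{8(u_j-\lm)^3}-\sum_{j\ne k}\frac{V_{jk}^2}{2(u_j-\lm)^2(u_k-\lm)} .
\]
Integrating from $\lm=\infty$ gives
\[
T=-\sum_j\frac1{16(u_j-\lm)^2}-\sum_{j<k}\frac{V_{jk}^2}{2(u_j-\lm)(u_k-\lm)},
\]
whose partial fraction expansion is \eqref{T}.
\end{proof}

\section{The solution of the loop equation}

\subsection{The local form of the loop equation}
Let
\[
\cA=\mathcal O(M)\bigl[u_{j,x}^{\pm1},u_j^{(2)},u_j^{(3)},\dots\mid 1\le j\le n\bigr].
\]
Fix $i$, and take $\zeta$, $p$, $\phi$ from Lemma \ref{lem:period}. We use formal Laurent series in $\zeta$ with coefficients in $\cA$, or in a larger ring of functions on the jet space when the unknowns require it. An even series is \emph{regular} if it has no negative powers, and $\equiv$ means equality up to a regular series.

A vector field $\delta$ on the jet space acts on series at fixed $\lm$, that is, $\delta\zeta=\delta u_i/(2\zeta)$. This action preserves parity and regularity. On even series it commutes with $\Res_{\lm=u_i}$, which is minus the coefficient of $\zeta^{-2}$.

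The lowest term of $\p_x(a\zeta^k)$ is $\frac k2u_{i,x}a\zeta^{k-2}$, so \emph{$\p_x$ is injective on odd series}. Write $-p'=\sum_{k\ge0}c_k\zeta^{2k-1}$, where $c_k\in\mathcal O(M)$ and $c_0=\sqrt{h_i}$. The recursion
\begin{equation}\label{yrec}
(k+\tfrac12)\,u_{i,x}\,a_k=c_k-\p_xa_{k-1},\qquad a_{-1}=0,
\end{equation}
defines an odd series $y=\sum_{k\ge0}a_k\zeta^{2k+1}$ over $\cA$ such that
\begin{equation}\label{y}
\p_xy=-p',\qquad y=\frac{2\sqrt{h_i}}{u_{i,x}}\,\zeta+O(\zeta^3).
\end{equation}

To a solution $\xi$ of \eqref{GM} we attach the vector field
\[
X_\xi=\sum_{s\ge0}(\p_x^{s+1}\xi^\gamma)\frac{\p}{\p v^{\gamma,s}},
\]
which commutes with $\p_x$. For two solutions $\xi,\tilde\xi$, with equal or different spectral parameters, \eqref{GM} gives
\begin{equation}\label{XX}
X_\xi v=-\xi'\cdot v_x,\qquad X_\xi X_{\tilde\xi}\,v=\p_x(X_\xi\tilde\xi)=\p_x(\xi'\cdot\tilde\xi'\cdot v_x).
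\end{equation}
The last expression is symmetric, so all these vector fields commute. We put $X=X_\phi$. For a function $a$ on $M$, and in particular for $a=u_j$, we have
\begin{equation}\label{Xa}
Xa=-\pair{\nabla a\cdot\phi'}{v_x},\qquad Xu_j=-\frac{u_{j,x}}{h_j}\,\p_jp'.
\end{equation}
The field $X$ sends a function to an odd series in finitely many jet variables, so $X^2$ is well defined. Set
\[
D=yX+\frac{\ve^2}2X^2+T.
\]
We write $\zeta_i,y_i,X_i,D_i$ when the index $i$ has to be shown.

\begin{prop}\label{prop:local}
For all $s\ge0$ we have $K^s\equiv-y\,\p_x^{s+1}\phi$. The loop equation \eqref{loop} is equivalent to
\begin{equation}\label{local}
\exp(-\DF)\,D_i\exp(\DF)\equiv0,\qquad i=1,\dots,n .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{GM}, any derivative of $\xi_\al$ has the form $A\xi_\al$. The matrix $A$ does not depend on $\al$, is rational in $\lm$ with poles only at the $u_j$, and is bounded at infinity. Also $\p_xp'_\beta=\pair{\xi'_\beta}{v_x}$. So by \eqref{Gram} and \eqref{T} the coefficients of \eqref{loop} are independent of the basis of periods, are rational in $\lm$ with poles only at the $u_j$, and vanish at infinity. Therefore \eqref{loop} holds if and only if its two sides have the same pole at each $u_i$.

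At $u_i$ we use the basis of Lemma \ref{lem:period}, in which only $p$ contributes to the pole. Substitute $p'=-\p_xy$ and
\[
k\binom{s+1}{k+1}=(s+1)\binom sk-\binom{s+1}{k+1}
\]
into \eqref{K}, letting the sum start at $k=0$. The Leibniz rule gives
\[
K^s\equiv(s+1)\,\p_x^s\Bigl(\frac1{E-\lm e}+p'\phi\Bigr)+\p_x^{s+1}(y\phi)-y\,\p_x^{s+1}\phi .
\]
By \eqref{pphi} and \eqref{y}, the series $y\phi$ is regular and $p'\phi\equiv-\zeta^{-2}\p_i\equiv-(E-\lm e)^{-1}$. So only the last term has a pole, and the left side of \eqref{loop} is $\equiv-yX\DF$. By \eqref{XX}, the right side is $\equiv\frac{\ve^2}2\bigl(X^2\DF+(X\DF)^2\bigr)+T$.
\end{proof}

\subsection{The uniqueness theorem}
From \eqref{pphi} we get $\p_jp'=\frac12\delta_{ij}\sqrt{h_i}\,\zeta^{-3}+O(\zeta^{-1})$. Together with \eqref{Xa}, \eqref{y} and $Xu_j^{(s)}=\p_x^sXu_j$, this yields
\begin{equation}\label{lead}
y_iX_iu_j^{(s)}=-\delta_{ij}\,(2s+1)!!\Bigl(-\frac{u_{i,x}}2\Bigr)^s\zeta_i^{-2s-2}+O(\zeta_i^{-2s}).
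\end{equation}

\begin{lem}\label{lem:tri}
For $i=1,\dots,n$ let $R_i$ be an even Laurent series in $\zeta_i$. There is a unique finite sum $\theta=\sum\theta_{j,s}\,\mathrm du_j^{(s)}$ such that
\[
y_i\,\theta(X_i)+R_i\equiv0,\qquad i=1,\dots,n.
\]
If the $R_i$ have coefficients in $\cA$, then $\theta_{j,s}\in\cA$.
\end{lem}

\begin{proof}
By \eqref{lead}, the term $\theta_{j,s}\,\mathrm du_j^{(s)}$ adds an invertible multiple of $\theta_{j,s}$ to the coefficient of $\zeta_j^{-2s-2}$ in the $j$-th equation. In the $n$ equations it affects no other pole of order $\ge s+1$ in $\lm$. Hence the $\theta_{j,s}$ exist and are determined by descending induction on $s$.
\end{proof}

\begin{thm}\label{thm:unique}
A solution $\DF=\sum_{k\ge1}\ve^{k-2}\cF^{[k]}$ of the loop equation is unique up to adding a constant to each $\cF^{[k]}$. For odd $k$ the function $\cF^{[k]}$ is constant.
\end{thm}

\begin{proof}
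The coefficient of $\ve^{k-2}$ in \eqref{local} reads $y_iX_i\cF^{[k]}+R_i\equiv0$, where $R_i$ depends only on the $\mathrm d\cF^{[l]}$ with $l<k$. By Lemma \ref{lem:tri} and induction it determines $\mathrm d\cF^{[k]}$. For odd $k$ every term of $R_i$ involves some $\mathrm d\cF^{[l]}$ with odd $l<k$. So $R_i=0$ by induction, and $\mathrm d\cF^{[k]}=0$.
\end{proof}

From now on we write $\DF=\sum_{g\ge1}\ve^{2g-2}\cF_g$.

\subsection{The genus one free energy}
The following formula is due to \cite{DZ98} for flat unity and to \cite{LQWZ} in general.

\begin{thm}\label{thm:genus1}
The genus one equations $y_iX_i\cF_1+T\equiv0$ are solved by
\begin{equation}\label{F1}
\cF_1=\log\tau_I+\frac1{24}\sum_j\log\frac{u_{j,x}}{\sqrt{h_j}} .
\end{equation}
\end{thm}

\begin{proof}
By \eqref{lead} with $s=0$, we have $yXa\equiv-\zeta^{-2}\p_ia$ for every function $a$ on $M$. Next, \eqref{y}, \eqref{Xa} and $(p')^2\equiv h_i\zeta^{-2}$ give
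\begin{align*}
yXu_{j,x}&=\p_x(yXu_j)+p'Xu_j\equiv-\delta_{ij}\,\p_x\zeta^{-2}-\frac{u_{j,x}}{2h_j}\,\p_j(h_i\zeta^{-2})\\
&=u_{j,x}\Bigl(\frac32\,\delta_{ij}\,\zeta^{-4}-\zeta^{-2}\p_i\log\sqrt{h_j}\Bigr),
\end{align*}
where we used $\p_jh_i=\p_ih_j$. Thus $yX\log(u_{j,x}/\sqrt{h_j})\equiv\frac32\delta_{ij}\zeta^{-4}$. It follows that $yX\cF_1\equiv\frac1{16}\zeta^{-4}-\zeta^{-2}\p_i\log\tau_I$, which is $\equiv-T$ by \eqref{T}.
\end{proof}

\subsection{The existence theorem}
We now need two copies of the construction. Objects without a tilde belong to the index $i$ and the parameter $\lm$. Objects with a tilde belong to an index $j$, possibly equal to $i$, and a second parameter $\nu$; thus $\tz=\sqrt{u_j-\nu}$. Put
\[
\cR_+=\cA((\zeta))((\tz)),\qquad \cR_-=\cA((\tz))((\zeta)),\qquad \cR=\cR_+\cap\cR_-=\cA[[\zeta,\tz]][\zeta^{-1},\tz^{-1}].
\]
The element $\lm-\nu=u_i-u_j-\zeta^2+\tz^2$ is invertible in $\cR_+$ and in $\cR_-$. The two inverses coincide when $i\ne j$.

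\begin{lem}\label{lem:kernel}
Let $N=\pair{\phi}{(\cU-\lm)\tphi}$, and let $\om_\pm$ be the expansions in $\cR_\pm$ of $\om=\p_\lm\bigl(N/(\lm-\nu)\bigr)$. Then
\begin{equation}\label{Xy}
\nabla\om=\phi'\cdot\tphi',\qquad X\ty=\om_+,\qquad \tX y=\om_- .
\end{equation}
Moreover, if $B\in\cR$ is odd in both $\zeta$ and $\tz$, then
\begin{equation}\label{delta}
\Res_{\lm=u_i}(\om_+B-\om_-B)=-\delta_{ij}\,(\p_\lm B)\big|_{\zeta=\tz}.
\end{equation}
\end{lem}

\begin{proof}
For a vector field $a$ on $M$, \eqref{dU} and \eqref{GM} give
\begin{align*}
\p_aN={}&\pair{(\cU-\lm)\phi'}{a\cdot\tphi}+\pair{a\cdot\phi}{(\cU-\nu)\tphi'}\\
&-\pair{a\cdot\phi'}{(\cU-\lm)\tphi}-\pair{\phi}{(\cU-\lm)(a\cdot\tphi')}
=(\lm-\nu)\pair{a}{\phi\cdot\tphi'}.
\end{align*}
Hence $\nabla\om=\phi'\cdot\tphi'$. By \eqref{y} and \eqref{Xa},
\[
\p_x(X\ty)=-X\tilde p'=\pair{\phi'\cdot\tphi'}{v_x}=\p_x\om_+ .
\]
Both $X\ty$ and $\om_+$ lie in $\cR_+$ and are odd in $\tz$. As before, $\p_x$ is injective on such series, as one sees from the lowest power of $\tz$. So $X\ty=\om_+$, and in the same way $\tX y=\om_-$.

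For $i\ne j$ we have $\om_+=\om_-$, and \eqref{delta} is clear. Let $i=j$. For $A\in\cR$ even in $\zeta$, the residues at $\lm=u_i$ of the expansions of $A/(\lm-\nu)$ in $\cR_+$ and in $\cR_-$ differ by $A|_{\zeta=\tz}$. This is Cauchy's formula, which can be checked on each power of $\lm-u_i$. Integrate by parts in \eqref{delta} and apply this to $A=-N\p_\lm B$. It remains to note that $N|_{\zeta=\tz}=1$ by Lemma \ref{lem:period}.
\end{proof}

For $n$-tuples $P,Q\in\mathbb C[\lm]^n$ of polynomials, define $[P,Q]_i=P_iQ_i'-P_i'Q_i$ and
\[
D_P=\sum_i\Res_{\lm=u_i}P_iD_i,\qquad Y_P=\sum_i\Res_{\lm=u_i}P_i\,y_iX_i .
\]
Then $D_P$ is a differential operator on the jet space, and the vector field $Y_P$ is its first order part at $\ve=0$.

\begin{lem}\label{lem:comm}
We have $[D_P,D_Q]=D_{[P,Q]}$, and consequently $[Y_P,Y_Q]=Y_{[P,Q]}$.
\end{lem}

\begin{proof}
Vector fields commute with residues, so
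\[
[D_P,D_Q]=\sum_{i,j}\Res_{\nu=u_j}\Res_{\lm=u_i}P_i(\lm)Q_j(\nu)\,[D,\tilde D].
\]
Terms that are regular in $\lm$ or regular in $\nu$ do not contribute, and we write $\sim$ for equality modulo such terms. Recall that $[X,\tX]=0$.

The series $y^2$ is regular. Hence $y\om_-=\frac12\tX(y^2)$ is regular in $\lm$, and likewise $\ty\om_+$ is regular in $\nu$. Therefore
\begin{equation}\label{c1}
[yX,\ty\tX]=y\om_+\tX-\ty\om_-X\sim(\om_+-\om_-)(y\tX+\ty X).
\end{equation}

By \eqref{Xa} and \eqref{Xy}, the series $X\om$ and $\tX\om$ lie in $\cR$ and do not depend on the expansion chosen for $\om$. By \eqref{gradT} and Lemma \ref{lem:period}, $2X\tilde T$ differs from $-\pair{\tphi'\cdot\tphi'\cdot\phi'}{v_x}=\tX\om$ by a series regular in $\nu$. Therefore
\begin{align*}
[X^2,\ty\tX+\tilde T]&=2\om_+X\tX+(X\om)\tX+2(X\tilde T)X+(X^2\tilde T)\\
&\sim2\om_+X\tX+(X\om)\tX+(\tX\om)X+\tfrac12(X\tX\om).
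\end{align*}
The same computation for $[\tX^2,yX+T]$ replaces $\om_+$ by $\om_-$ and gives the same last three terms. Thus
\begin{equation}\label{c2}
[X^2,\ty\tX+\tilde T]-[\tX^2,yX+T]\sim2(\om_+-\om_-)X\tX .
\end{equation}
Adding \eqref{c1} to $\ve^2/2$ times \eqref{c2}, we obtain
\[
[D,\tilde D]\sim(\om_+-\om_-)B+y(X\tilde T)-\ty(\tX T),\qquad B=y\tX+\ty X+\ve^2X\tX .
\]

The coefficients of $B$ lie in $\cR[\ve^2]$ and are odd in both variables, so \eqref{delta} applies. The first term therefore contributes only for $i=j$. In that case $B$ is symmetric in $\zeta$ and $\tz$. Its restriction $B_0$ to $\zeta=\tz$ equals $2(D-T)$, and the restriction of $\p_\lm B$ is $\frac12B_0'$. The contribution is
\[
-\Res_{\lm=u_i}Q_i\bigl(P_i'B_0+\tfrac12P_iB_0'\bigr)=\Res_{\lm=u_i}(P_iQ_i'-P_i'Q_i)(D_i-T).
\]
It follows that $[D_P,D_Q]-D_{[P,Q]}$ is multiplication by a function independent of $\ve$. At $\ve=0$ all the operators $D_P$ annihilate $\exp\cF_1$, by Theorem \ref{thm:genus1}. So this function is zero.
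\end{proof}

To control the order of the jets we use a degree and a weight. Functions on $M$ have degree and weight zero, and
\[
\deg u_j^{(s)}=s,\quad \operatorname{wt}u_j^{(s)}=s-1\quad(s\ge1),\qquad \deg\zeta=0,\quad \operatorname{wt}\zeta=-\tfrac12 .
\]
A series has weight $\le w$ if each of its monomials does.

\begin{thm}\label{thm:exist}
The loop equation of a semisimple generalized Frobenius manifold has a solution $\DF=\sum_{g\ge1}\ve^{2g-2}\cF_g$ with
\[
\cF_g=\cF_g(v,v_x,\dots,v^{(3g-2)}).
\]
The function $\cF_1$ is given by \eqref{F1}. For $g\ge2$ the function $\cF_g$ lies in $\cA$, is homogeneous of degree $2g-2$, and has weight $\le3g-3$.
\end{thm}

\begin{proof}
Let $g\ge2$. Assume that $\cF_1,\dots,\cF_{g-1}$ have the stated properties and solve \eqref{local} modulo $\ve^{2g-2}$. With $Z=\exp\sum_{h<g}\ve^{2h-2}\cF_h$ we have
\[
Z^{-1}D_iZ\equiv\ve^{2g-2}R_i+O(\ve^{2g}),\qquad R_i=\frac12\Bigl(X_i^2\cF_{g-1}+\sum_{h=1}^{g-1}X_i\cF_h\,X_i\cF_{g-h}\Bigr).
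\]
Let $\theta$ be the 1-form given by Lemma \ref{lem:tri} for these $R_i$. The genus $g$ equation is then $\mathrm d\cF_g=\theta$.

\emph{The form $\theta$ is closed.} By its definition,
\[
D_QZ=-\ve^{2g-2}\,\theta(Y_Q)\,Z+O(\ve^{2g}).
\]
Since $D_PZ=O(\ve^2)$, it follows that
\[
D_PD_QZ=-\ve^{2g-2}\,Y_P\bigl(\theta(Y_Q)\bigr)Z+O(\ve^{2g}).
\]
Lemma \ref{lem:comm} now gives
\[
\mathrm d\theta(Y_P,Y_Q)=Y_P\bigl(\theta(Y_Q)\bigr)-Y_Q\bigl(\theta(Y_P)\bigr)-\theta([Y_P,Y_Q])=0 .
\]
A 1-form $\kappa$ that vanishes on every $Y_P$ satisfies $y_i\kappa(X_i)\equiv0$ for all $i$, so it is zero by Lemma \ref{lem:tri}. Applying this to each argument of $\mathrm d\theta$ in turn, we get $\mathrm d\theta=0$.

\emph{Degrees and weights.} The operator $\p_x$ raises the degree by $1$ and the weight by at most $1$. By \eqref{yrec}, the coefficient $a_k$ has degree $-1$ and weight $\le k$. So $y$ has degree $-1$ and weight $\le-\frac12$. By \eqref{Xa}, $Xu_j^{(s)}$ has degree $s+1$ and weight $\le s+\frac32$. Hence $X$ raises the degree by $1$ and the weight by at most $\frac52$, and $yXu_j^{(s)}$ has degree $s$ and weight $\le s+1$.

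For $h<g$ the series $X\cF_h$ has degree $2h-1$ and weight $\le3h-\frac12$; for $h=1$ this is read from \eqref{F1}. So $R_i$ has degree $2g-2$ and weight $\le3g-1$. In the descending induction of Lemma \ref{lem:tri}, $\theta_{j,s}$ is a constant times $u_{j,x}^{-s}$ times the coefficient of $\zeta_j^{-2s-2}$ in
\[
R_j+\sum_k\sum_{t>s}\theta_{k,t}\,y_jX_ju_k^{(t)} .
\]
Consequently $\theta_{j,s}$ has degree $2g-2-s$ and weight $\le3g-2-s$.

\emph{Integration.} The Lie derivative of $\theta$ along $\sum s\,u_j^{(s)}\p/\p u_j^{(s)}$ is $(2g-2)\theta$. As $\theta$ is closed, Cartan's formula shows that
\[
\cF_g=\frac1{2g-2}\sum_{j,s}s\,u_j^{(s)}\,\theta_{j,s}\in\cA
\]
satisfies $\mathrm d\cF_g=\theta$. This function has degree $2g-2$ and weight $\le3g-3$. A monomial of $\cA$ containing $u_j^{(s)}$ has weight at least $s-1$, so only jets of order $s\le3g-2$ occur. This completes the induction, and Proposition \ref{prop:local} shows that $\DF$ solves \eqref{loop}.
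\end{proof}

\begin{rmk}
The bound on $\theta_{j,s}$ also shows that $\p\cF_g/\p u_j^{(s)}$ involves only jets of order $\le3g-1-s$, which is the finer estimate of \cite[Lemma 3.13]{LQWZ}.
\end{rmk}

\section{Conclusion}
At each canonical coordinate, the loop equation is a regularity condition built from one series $y$ and one vector field $X$. Uniqueness and the genus one formula come from their leading terms, and existence comes from the kernel $X\ty$. The argument never uses $\nabla e\ne0$, so it applies equally to Frobenius manifolds with flat unity.

We have treated the general theorem of \cite{LQWZ}. The identification, made in the same paper, of a one-dimensional example with the extended $q$-deformed KdV hierarchy is a separate result, and we have not reproved it.

\begin{thebibliography}{99}

\bibitem{ABCO} J.\,E. Andersen, G. Borot, L.\,O. Chekhov, N. Orantin, The ABCD of topological recursion, arXiv:1703.03307.

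\bibitem{BM} B. Bakalov, T. Milanov, $\mathcal W$-constraints for the total descendant potential of a simple singularity, arXiv:1203.3414.

\bibitem{Du1} B. Dubrovin, Geometry of 2D topological field theories, in: Integrable Systems and Quantum Groups, Lecture Notes in Math. 1620, Springer, 1996, 120--348.

\bibitem{Du2} B. Dubrovin, Painlev\'e transcendents in two-dimensional topological field theory, in: The Painlev\'e Property, Springer, 1999, 287--412.

\bibitem{DZ98} B. Dubrovin, Y. Zhang, Bihamiltonian hierarchies in 2D topological field theory at one-loop approximation, Commun. Math. Phys. 198 (1998), 311--361.

\bibitem{DZ} B. Dubrovin, Y. Zhang, Normal forms of hierarchies of integrable PDEs, Frobenius manifolds and Gromov--Witten invariants, arXiv:math/0108160.

\bibitem{DOSS} P. Dunin-Barkowski, N. Orantin, S. Shadrin, L. Spitz, Identification of the Givental formula with the spectral curve topological recursion procedure, arXiv:1211.4021.

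\bibitem{KS} M. Kontsevich, Y. Soibelman, Airy structures and symplectic geometry of topological recursion, arXiv:1701.09137.

\bibitem{LQWZ} S.-Q. Liu, H. Qu, Y. Wang, Y. Zhang, Solutions of the loop equations of a class of generalized Frobenius manifolds, arXiv:2402.00373.

\bibitem{GFM} S.-Q. Liu, H. Qu, Y. Zhang, Generalized Frobenius manifolds with non-flat unity and integrable hierarchies, Commun. Math. Phys. 406 (2025), 77; arXiv:2209.00483.

\bibitem{Leg} S.-Q. Liu, H. Qu, Y. Zhang, Legendre transformations of a class of generalized Frobenius manifolds and the associated integrable hierarchies, Commun. Math. Phys. 406 (2025), 121; arXiv:2411.15496.

\bibitem{Mi1} T. Milanov, The Eynard--Orantin recursion for the total ancestor potential, arXiv:1211.5847.

\bibitem{Mi2} T. Milanov, The phase factors in singularity theory, arXiv:1502.07444.

\end{thebibliography}

\end{document}
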